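\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\newcommand{\On}{\mathrm{On}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ocb}{\mathrm{O}^{\mathrm{cb}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}

\title{Of Mice and Clubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L[\NS]$ be the inner model constructed from the nonstationary ideals of $V$. Assuming modest large cardinals, we show that $L[\NS]$ is a class length iterate of the least mouse whose top measure is a weak repeat point. No generic extension is needed. Thus $L[\NS]$ satisfies $\GCH$, and set forcing changes neither its theory nor its reals. The same mouse generates the models constructed from generalised stationarity and from several large cardinal ideals. We also prove in $\ZFC$ that this mouse never belongs to $L[\NS]$.
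\end{abstract}
\maketitle

\section{Introduction}

Building on Welch's analysis of $L[\Card]$ in \cite{Welch}, Henney-Turner and Welch \cite{HW} established the following:

\begin{quotation}
Remove the hyperinaccessibles from the regular cardinals, and call what remains $R$. If a suitable ``machete'' mouse exists, then one of its class length iterates has $L[R]$ as a generic extension.
\end{quotation}

Their proof matches the Cantor-Bendixson ranks of regular cardinals of $V$ with those of measurables in a mouse below O-Sword. They go on to ask for the least mouse beyond the core model of $L[\Reg]$, and whether all of $L[\Reg]$ can be generated from a mouse. We shall solve the two corresponding problems for a much richer predicate, the nonstationary ideal. The role of the Cantor-Bendixson rank is then played by stationary reflection in $V$, and by the Mitchell order in the mouse.

\begin{definition}
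$\Reg$ is the class of uncountable regular cardinals. If $\cf(\alpha)>\omega$, then $\NS_\alpha$ is the ideal of nonstationary subsets of $\alpha$. The model $L[\NS]$ is constructed from the predicate
$$\{(\alpha,X): \cf(\alpha)>\omega \text{ and } X \text{ is a stationary subset of }\alpha\}.$$
\end{definition}

Stationarity, cofinality and cardinality are computed in $V$ unless another model is named. No subset of an ordinal of countable cofinality counts as stationary.

\begin{proposition}\label{cof}
The cofinality function of $V$ is definable over $L[\NS]$ from its predicate. Hence $L[\NS]$ contains $L[\Card]$, $L[\Reg]$ and the model $C^*=L[\mathrm{Cof}_\omega]$ of \cite{KMV1}.
\end{proposition}
\begin{proof}
Let $\alpha$ be a limit ordinal. Then $\cf(\alpha)$ is the least infinite $\rho<\alpha$ such that $\cf(\rho)=\rho$ and $\{\xi<\alpha:\cf(\xi)=\rho\}$ is not stationary in $\alpha$. If there is no such $\rho$, then $\cf(\alpha)=\alpha$. This recursion can be carried out in $L[\NS]$.
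\end{proof}

One might expect $L[\NS]$ to have no structure theory. Starting from $L$, we can add a Cohen real and then write it into $L[\NS]$, by killing the stationarity of selected pieces of a constructible partition of $\omega_1$. We shall see that a single countable mouse rules out all such coding of reals.

Our premice are those of Mitchell and Steel \cite{MS,Steel}, with one standing restriction: \emph{every extender on the sequence has its critical point as its only generator}. We identify such an extender with its normal measure. Iterations are then linear, and a \emph{mouse} is an iterable premouse. A \emph{weasel} is a proper class premouse whose levels are mice. We write $P|\lambda$ for the initial segment of $P$ of ordinal height $\lambda$, and $P\|\lambda$ for the same structure without its top measure. The \emph{measures of $P$} are those on its sequence, including the top one, and they are ordered by their indices. A measure of $P$ is \emph{total} if it measures every subset of its critical point in $P$.

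\begin{definition}[O-Crossbow, or $\Ocb$]
An active premouse $P$, with top measure $U$ on $\kappa$, is \emph{repeating} if every $X\in U$ belongs to an earlier total measure of $P$ on $\kappa$. A premouse is \emph{small} if none of its initial segments, itself included, is repeating.

$\Ocb$ is the sound repeating mouse with $\rho_1=\omega$ whose proper initial segments are all small.
\end{definition}

In Mitchell's terminology \cite{Mi82}, the top measure of a repeating premouse is a \emph{weak repeat point}. By comparison there is at most one mouse as in the definition. It lies between O-Sword and O-Pistol, so we have named it after the repeating crossbow. Its existence is a mild hypothesis. Any inner model with a cardinal $\kappa$ of Mitchell order $\kappa^{++}$ contains a repeating mouse, essentially because at most $\kappa^+$ measures on $\kappa$ in a mouse can contain a set lying in no earlier one; see \cite{Mi74,Mi82}.

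\begin{proposition}\label{basic}
\begin{enumerate}
\item Let $\pi:P\to P'$ be a $\Sigma_1$-elementary map of premice. Then $P$ is repeating if and only if $P'$ is, and $P$ has a repeating proper initial segment if and only if $P'$ does.
\item If an inner model contains a repeating mouse, then $\Ocb$ exists and belongs to that model.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Having a repeating proper initial segment is a $\Sigma_1$ property, and being repeating is $\Pi_2$. So we need only show that the latter passes from $P$ to $P'$. Let $P$ be repeating, with height $\lambda$ and top measure $U$ on $\kappa$. In $\Ult(P,U)$, the ordinal $\lambda$ is $\kappa^{++}$, there are $\kappa^+$ subsets of $\kappa$, and $P\|\lambda$ is an initial segment. So there is $\beta<\lambda$ such that any set which lies in a total measure on $\kappa$ indexed below $\lambda$ lies in one indexed below $\beta$. The statement that every member of $U$ does so is $\Pi_1$ in $P\|\beta$, and $\pi$ preserves it.

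(2) Take the least repeating initial segment of the given mouse, and collapse its $\Sigma_1$ hull of $\emptyset$. The result is a sound mouse with $\rho_1=\omega$. By (1) it is $\Ocb$.
\end{proof}

The lower bound in \cite{HW} assumes that $\On$ is Mahlo. Ours also needs some reflection in $V$. A cardinal $\kappa\in\Reg$ is \emph{greatly Mahlo} \cite{BTW} if it carries a proper normal filter closed under the operation
$$X\mapsto\{\alpha\in\Reg\cap\kappa: X\cap\alpha\text{ is stationary in }\alpha\}.$$
We do not require $\kappa$ to be a strong limit. Every weakly compact cardinal is greatly Mahlo. In particular, a proper class of Woodin cardinals is far more than enough for our first main result.

\begin{theorem}\label{main}
Suppose that $\Ocb$ exists and that there is a proper class of greatly Mahlo cardinals. Then there is a normal iteration of $\Ocb$, without truncations, which sends the top critical point to $\On$ and leaves behind a weasel whose universe is exactly $L[\NS]$. Moreover:
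\begin{enumerate}
\item $L[\NS]$ satisfies $\GCH$, and its reals are those of $\Ocb$. Set forcing changes neither its reals nor its theory.
\item Let $\alpha>\omega$ be regular in $L[\NS]$. A subset of $\alpha$ in $L[\NS]$ is stationary in $V$ if and only if it belongs to some normal measure on $\alpha$ in $L[\NS]$. For $n<\omega$, the Mitchell order $o(\alpha)$ in $L[\NS]$ is $n$ if and only if $\cf(\alpha)=\aleph_n$.
\item The greatly Mahlo cardinals of $V$ are indiscernibles for $L[\NS]$.
\end{enumerate}
\end{theorem}

The second result says that $\Ocb$ is the exact boundary. It does not assume that $\Ocb$ exists.

\begin{theorem}\label{exact}
\begin{enumerate}
\item $L[\NS]$ contains no repeating mouse. Hence it has no inner model with a cardinal $\kappa$ of Mitchell order $\kappa^{++}$.
\item If there is a greatly Mahlo cardinal, then $L[\NS]$ contains every small sound mouse which projects to $\omega$.
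\end{enumerate}
\end{theorem}

The proofs use very little that is special to $\NS$. Theorem \ref{general} gives the same description for a general class of ideals, including the $\Pi^1_n$-indescribability ideals and the ideals of sets null for all normal measures. Proposition \ref{tower} does so for the generalised nonstationary ideal which underlies the stationary tower. Given enough large cardinals, all these models therefore have the same theory and the same reals. This may be compared with Welch's theorem \cite{Welch} on models constructed from closed unbounded classes. It contrasts with Foreman's work \cite{Foreman}, where the nonstationary ideal yields inner models with huge cardinals once it is restricted to a suitably chosen stationary set.

The closest earlier structure theory concerns the model $C(\mathtt{aa})$ of stationary logic. From a proper class of Woodin cardinals, Kennedy, Magidor and V\"a\"an\"anen \cite{KMV2} showed that its theory is forcing invariant, that it satisfies $\mathsf{CH}$, and that the members of $\Reg$ are measurable in it. Goldberg and Steel \cite{GS} showed from large cardinals that it satisfies $\GCH$, the Ultrapower Axiom and $V=\mathrm{HOD}$. Stationary logic speaks about countable sets, so the part of $\NS_\alpha$ which it sees directly is the part concentrating on cofinality $\omega$. Our predicate sees every cofinality, and this is what produces long sequences of measures.

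Several ingredients are older. Iterating a measure until it agrees with a club filter is due to Kunen \cite{Kunen}. Mitchell \cite{Mi82,Mi14} discovered the link between club filters and weak repeat points, in determining the strength of ``the club filter on $\omega_1$ is an ultrafilter''. The analogy between stationary reflection and the Mitchell order is Jech's \cite{Jech}. Iterations guided by cardinals or cofinalities of $V$, and cofinality computations like Lemma \ref{cbthread}, appear in \cite{KMV1,Welch,Yaar,Friedman,HW}. A footnote in \cite{KMV2} also reports work in progress which separates $C^*$ from $C(\mathtt{aa})$ using a measurable of Mitchell order greater than $1$.

\section{Measures, Iterations and Ideal Systems}

We first collect the fine structure we need. A limit ordinal $c$, at most the height of $P$, is a \emph{cut} of $P$ if every measure of $P$ with index above $c$ has critical point at least $c$. We call $P$ a \emph{collapsing mouse over $P|c$} if $P$ is a sound mouse, $c$ is a cut of $P$, and $\rho_\omega(P)\leq c$. In that case $|P|=|c|$. A mouse $P$ is \emph{$c$-sound} if for some $n$ it is $n$-sound, $\rho_{n+1}(P)\leq c$, and $P$ is the $r\Sigma_{n+1}$ hull of $c$ and its standard parameter. Collapsing mice over $P|c$ are $c$-sound.

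The following facts are standard; see \cite{MS,Steel}, and \cite{Zeman} for linear iterability.

\begin{itemize}
\item[(F1)] Suppose that $P|\lambda$ is active, with measure $U$ on $\kappa$. Then $\kappa$ is inaccessible in $P|\lambda$, and $\mu=(\kappa^+)^{P|\lambda}$ is the largest cardinal of $P|\lambda$. The measure $U$ is total if and only if $\mu$ is a cardinal of $P$. No cardinal of $P$ is an index. In $\Ult(P\|\mu,U)$, the ordinal $\lambda$ is $\kappa^{++}$ and the level of height $\lambda$ is $P\|\lambda$. In particular, $P|\lambda$ can be computed from $P\|\mu$ and $U$.

\item[(F2)] Let $P$ be a collapsing mouse over $P|\eta$. Let $\langle M_i,\pi_{i,j}\rangle$ be an iteration of $P$ which at stage $i$ applies a total measure $U_i$ of $M_i$, with critical point $\kappa_i$ and index $\lambda_i>\eta$, at the largest permitted degree. Suppose that it is \emph{normal}: the $\lambda_i$ are strictly increasing. Then the maps are $\Sigma_1$-elementary and $|M_i|\leq|P|+|i|$. For $i<j$ we have $M_j|\lambda_i=M_i\|\lambda_i$, the ordinal $\lambda_i$ is a cardinal of $M_j$, and $\lambda_i<\kappa_j$. The map $\pi_{i,j}$ has critical point $\kappa_i$, and $U_i$ is the measure derived from it.

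Furthermore, $P$ is the $\omega$-th core of each $M_\theta$. If $c\geq\eta$ and $\kappa_i<c$ for all $i<\theta$, then $M_\theta$ is $c$-sound. If $P=\Ocb$, all the ultrapowers are $\Sigma_0$ ultrapowers, and each element of $M_\theta$ is $\pi_{0,\theta}(f)(a)$ for some $f\in P$ and finite $a\subseteq\{\kappa_i:i<\theta\}$.

\item[(F3)] Suppose that $P$ and $P'$ are $c$-sound mice, that $c$ is a cut of both, and that $P|c=P'|c$. Then one is an initial segment of the other.

\item[(F4)] Being a mouse is absolute between $V$, its inner models and its set generic extensions. There is no infinite sequence of mice in which each term after the first is a proper initial segment of an iterate of its predecessor.
\end{itemize}

Smallness will be used through the next observation, which is in essence Mitchell's.

\begin{lemma}\label{isolate}
Let $Q$ be small, and let $U$ be a total measure of $Q$ on $\kappa$. Then some $A\in U$ belongs to no other total measure of $Q$ on $\kappa$.
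\end{lemma}
\begin{proof}
The level of $Q$ with top measure $U$ is not repeating. So there is a set $B$ such that $U$ is the first total measure on $\kappa$ containing $B$. Put
$$A=\{\xi\in B: B\cap\xi\text{ belongs to no total measure of }Q|\kappa\text{ on }\xi\}.$$
Let $U'$ be a total measure of $Q$ on $\kappa$. By (F1), the total measures on $\kappa$ in the ultrapower by $U'$ are the total measures of $Q$ on $\kappa$ which precede $U'$. Hence $A\in U'$ if and only if $U'$ is the first total measure on $\kappa$ containing $B$.
\end{proof}

We now isolate the property of $\NS$ that drives the proof. It is the transitivity axiom for the sequences of filters studied by Blass \cite{Blass}.

\begin{definition}
Let $\Gamma$ be a class of ordinals of uncountable cofinality, and let $I=\langle I_\alpha:\alpha\in\Gamma\rangle$, where $I_\alpha\supseteq\NS_\alpha$ is a proper ideal on $\alpha$. Say that $X$ is \emph{positive at} $\alpha$ if $\alpha\in\Gamma$ and $X\cap\alpha\notin I_\alpha$. Let $d(X)$ be the class of ordinals at which $X$ is positive.
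\begin{enumerate}
\item $I$ is an \emph{ideal system} if $d(d(X))\subseteq d(X)$ for every set of ordinals $X$. It is \emph{regular} if also $\Gamma\subseteq\Reg$.
\item $L[I]$ is constructed from the predicate $\{(\alpha,X):X\subseteq\alpha\text{ is positive at }\alpha\}$. An inner model $N$ is \emph{$I$-closed} if it satisfies $\ZFC$ in the language expanded by the restriction of this predicate to $N$.
\item A cardinal $\kappa\in\Gamma\cap\Reg$ is \emph{greatly $I$-Mahlo} if $I_\kappa$ is normal, and some normal filter on $\kappa$ consists of sets positive at $\kappa$ and is closed under $X\mapsto d(X)\cap\Reg\cap\kappa$.
\end{enumerate}
\end{definition}

The model $L[I]$ is always $I$-closed. The restriction of an ideal system to a subclass of $\Gamma$ is again an ideal system. Here are the main examples.

\begin{itemize}
\item $\NS$ is an ideal system, since if $X$ misses a club then $d(X)$ misses its limit points. For $I=\NS$ and for $I=\NS\res\Reg$, the greatly $I$-Mahlo cardinals are the greatly Mahlo cardinals.
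\item For $n\geq1$, the $\Pi^1_n$-indescribability ideals form a regular ideal system: a statement which reflects to a point of $d(X)$ reflects further to a point of $X$. Every measurable cardinal is greatly $I$-Mahlo, as witnessed by any normal measure.
\item Let $\Gamma$ be the class of measurable cardinals, and let $I_\kappa$ consist of the sets which belong to no normal measure on $\kappa$. If $d(X)\cap\kappa\in U$, then $X\cap\kappa$ belongs to a normal measure in $\Ult(V,U)$, so this is a regular ideal system. If $o(\kappa)\geq\kappa^+$, then $\kappa$ is greatly $I$-Mahlo. A witness is the filter of sets which, for some $\beta<\kappa^+$, lie in every normal measure with Mitchell rank in $[\beta,\kappa^+)$.
\end{itemize}

Fix an ideal system $I$. Until the end of Section 4, \emph{either $P$ is a small collapsing mouse over $P|\eta$, or $P=\Ocb$ and $\eta=\omega$.} Consider a total measure, indexed above $\eta$, of an iterate of $P$. We call it \emph{good} if its critical point $\kappa$ is above $\eta$ and all of its members are positive at $\kappa$. Otherwise we call it \emph{bad}.

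\begin{definition}
The \emph{$I$-iteration} of $P$ above $\eta$ starts from $M_0=P$ and follows this rule:
\begin{quotation}
If $M_i$ has a bad measure, then $U_i$ is the first one. If it has none and $M_i$ is repeating, then $U_i$ is its top measure. Otherwise the iteration stops.
\end{quotation}
We use the notation of (F2). The \emph{outcome} $Q$ is the last model if the iteration stops, and is $\bigcup_{i\in\On}M_i\|\lambda_i$ if it does not. When $P=\Ocb$, we write $W_I$ for the outcome.
\end{definition}

By Proposition \ref{basic}, the iteration of $\Ocb$ never stops, while the iteration of a small mouse uses only bad measures.

\begin{lemma}\label{normal}
The $I$-iteration is normal. Whenever $U_i$ is defined, $Q|\lambda_i=M_i\|\lambda_i$, and the models $Q$ and $M_i$ have the same subsets of $\kappa_i$ and the same total measures indexed below $\lambda_i$. The outcome $Q$ is small and has no bad measures. Finally, $Q|\eta=P|\eta$ and $\eta$ is a cut of $Q$.
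\end{lemma}
\begin{proof}
Suppose that the iteration is normal before stage $j$, and let $i<j$. The measure $U_i$ is total, and $\lambda_i$ is a cardinal of $M_j$. So by acceptability, $M_i$, $M_i\|\lambda_i$ and $M_j$ have the same cardinals below $\lambda_i$ and the same subsets of $\kappa_i$. By (F1) they have the same total measures indexed below $\lambda_i$. None of these is bad, by the choice of $U_i$, and $\lambda_i$ is not an index in $M_j$. Hence $\lambda_j>\lambda_i$, if $U_j$ is defined.

This proves normality and the agreement with $Q$, and shows that $Q$ has no bad measures. Smallness follows from Proposition \ref{basic}. The last sentence is trivial if $Q=P$. Otherwise $Q$ agrees with $P$ below $\lambda_0$. As $\lambda_0$ is a cardinal of $Q$, (F1) shows that measures of $Q$ indexed above $\lambda_0$ have critical point above $\kappa_0\geq\eta$.
\end{proof}

\section{$V$ cofinalities}

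To compare $I_\alpha$ with the measures on $\alpha$, we need a club of critical points which are all sent to $\alpha$. In this section we find such clubs.

\begin{lemma}\label{club}
Let $\theta$ be a limit stage, and suppose that
$$C_\alpha=\{i<\theta:\pi_{i,\theta}(\kappa_i)=\alpha\}$$
is unbounded in $\theta$. Then $C_\alpha$ is closed in $\theta$, and $\langle\kappa_i:i\in C_\alpha\rangle$ is continuous and cofinal in $\alpha$.
\end{lemma}
\begin{proof}
Let $j\leq\theta$ be a limit point of $C_\alpha$. Since $\pi_{j,\theta}$ is injective, $\pi_{i,j}(\kappa_i)$ has the same value $\delta$ for all $i\in C_\alpha\cap j$. Each ordinal below $\delta$ is $\pi_{i,j}(\beta)=\beta$ for some such $i$ and some $\beta<\kappa_i$. So $\delta=\sup_{i<j}\kappa_i$. Taking $j=\theta$ shows that the sequence is cofinal in $\alpha$. If $j<\theta$, then $\delta\leq\kappa_j$, and $\pi_{j,\theta}$ moves $\delta$ to $\alpha$. Thus $\delta=\kappa_j$ and $j\in C_\alpha$.
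\end{proof}

In this situation we say that $\alpha$ is \emph{threaded} at stage $\theta$. The stage is determined by $\alpha$, and $\kappa_\theta\geq\alpha$ if $U_\theta$ is defined. So $Q$ and $M_\theta$ have the same subsets of $\alpha$. Also $\alpha=\sup_{i<\theta}\lambda_i$ is a limit cardinal of $Q$.

\begin{lemma}\label{regthread}
Let $\alpha\in\Reg$ be above $\eta$. If the iteration stops before stage $\alpha$, then $|Q|<\alpha$. Otherwise $\alpha$ is threaded at stage $\alpha$.
\end{lemma}
\begin{proof}
For $i<\alpha$ we have $|M_i|<\alpha$, which gives the first assertion. Suppose that $M_\alpha$ is defined. For each limit $i<\alpha$, write $\kappa_i=\pi_{j,i}(\gamma)$ with $j<i$ and $\gamma\in M_j$. By Fodor's lemma, a single pair $(j,\gamma)$ works for unboundedly many $i$. So $\pi_{j,\alpha}(\gamma)$ is threaded at stage $\alpha$. By Lemma \ref{club}, it equals $\sup_{i<\alpha}\kappa_i=\alpha$.
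\end{proof}

For $\Ocb$, countability gives much more.

\begin{lemma}\label{cbthread}
Let $P=\Ocb$. Every regular cardinal $\alpha$ of $W_I$ with $\cf(\alpha)>\omega$ is threaded.
\end{lemma}
\begin{proof}
Let $\theta$ be least with $\kappa_\theta\geq\alpha$. Then $\alpha$ is regular in $M_\theta$, by Lemma \ref{normal}. For $\gamma<\alpha$, put
$$H(\gamma)=\alpha\cap\{\pi_{0,\theta}(f)(a):f\in M_0,\ a\in[\gamma]^{<\omega}\}.$$
Each $f$ contributes a bounded subset of $\alpha$, by regularity in $M_\theta$. There are only countably many $f$, so $H(\gamma)$ is bounded in $\alpha$. By (F2), the $\kappa_i$ for $i<\theta$ must therefore be cofinal in $\alpha$. In particular, $\theta$ is a limit ordinal of uncountable cofinality.

For $j<\theta$, (F2) also gives $\alpha\cap\mathrm{ran}(\pi_{j,\theta})\subseteq H(\kappa_j)$. Take any $j_0<\theta$ with $\alpha\in\mathrm{ran}(\pi_{j_0,\theta})$. Choose $j_0<j_1<\cdots$ below $\theta$ such that
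$$\alpha\cap\mathrm{ran}(\pi_{j_n,\theta})\subseteq\kappa_{j_{n+1}},$$
and let $i=\sup_n j_n<\theta$. Since $M_i$ is a direct limit, $\alpha\cap\mathrm{ran}(\pi_{i,\theta})\subseteq\kappa_i$. So $\alpha$ is the least ordinal in the range of $\pi_{i,\theta}$ which is at least $\kappa_i$. That is, $\pi_{i,\theta}(\kappa_i)=\alpha$. As $j_0$ can be arbitrarily large, $\alpha$ is threaded.
\end{proof}

\section{Generating an inner model}

We show next that the outcome can recognise which of its own sets are positive. This will put $L[I]$ inside $W_I$.

\subsection{Positive sets have measure one}

Let $\alpha\in\Gamma$ be threaded at stage $\theta$. For $i\in C_\alpha$, put
$$t(i)=\pi_{i,\theta}(U_i).$$
If $U_i$ is the top measure of $M_i$, this is to mean the top measure of $M_\theta$. In either case $t(i)$ is a total measure of $M_\theta$ on $\alpha$.

\begin{lemma}\label{key}
\begin{enumerate}
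\item Let $X\in M_\theta$ be a subset of $\alpha$. For all large enough $i\in C_\alpha$, we have $\kappa_i\in X$ if and only if $X\in t(i)$.
\item Let $U$ be a bad measure of $M_\theta$ on $\alpha$. Then $\{\kappa_i:i\in C_\alpha\text{ and }t(i)\geq U\}\in I_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $i\in C_\alpha$, the set $X$ is in the range of $\pi_{i,\theta}$, and so $X=\pi_{i,\theta}(X\cap\kappa_i)$. Both statements are then equivalent to $X\cap\kappa_i\in U_i$.

(2) Since $\alpha\in\Gamma$ and $\alpha>\eta$, there is some $X\in U\cap I_\alpha$. Take $i\in C_\alpha$ so large that $X=\pi_{i,\theta}(X\cap\kappa_i)$, and $U=\pi_{i,\theta}(\bar U)$ for a total measure $\bar U$ of $M_i$ on $\kappa_i$. Then $X\cap\kappa_i\in\bar U$.

If $t(i)=U$, then $\kappa_i\in X$, as in (1). If $t(i)>U$, then $\bar U$ precedes $U_i$. In that case $\bar U$ is good, and so $\kappa_i\in d(X)$. Thus, apart from a bounded part, the set in question is contained in $X\cup(d(X)\cap\alpha)$. Now $\alpha\notin d(X)$, so $\alpha\notin d(d(X))$. Hence this union belongs to $I_\alpha$.
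\end{proof}

\begin{proposition}\label{positive}
Let $\alpha\in\Gamma$ be threaded, and let $X\in Q$ be a subset of $\alpha$. Then $X$ is positive at $\alpha$ if and only if $X$ belongs to a total measure of $Q$ on $\alpha$.
\end{proposition}
\begin{proof}
The total measures of $Q$ on $\alpha$ are good, which gives one direction. For the other, let $X$ be positive, and let $\alpha$ be threaded at stage $\theta$. The set $\{\kappa_i:i\in C_\alpha\}$ is club in $\alpha$. So by Lemma \ref{key}(1), the set
$$Y=\{\kappa_i:i\in C_\alpha\text{ and }X\in t(i)\}$$
is positive at $\alpha$. In particular, $X$ belongs to a total measure of $M_\theta$ on $\alpha$. There are three cases.

If the iteration stops at $\theta$, or if $\kappa_\theta>\alpha$, then every total measure of $M_\theta$ on $\alpha$ is a total measure of $Q$.

If $\kappa_\theta=\alpha$ and $U_\theta$ is bad, then Lemma \ref{key}(2) gives some $\kappa_i\in Y$ with $t(i)<U_\theta$. This $t(i)$ contains $X$ and is a total measure of $Q$.

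In the remaining case, $M_\theta$ is repeating and $U_\theta$ is its top measure, with critical point $\alpha$. Because $M_\theta$ is repeating, $X$ belongs to a total measure on $\alpha$ which precedes $U_\theta$. That measure is a total measure of $Q$.
\end{proof}

For subsets $A$ of $\alpha$ in $Q$, let
$$F_A=\{X\in\mathcal P(\alpha)\cap Q: A\setminus X\in I_\alpha\}.$$

\begin{corollary}\label{atoms}
Let $\alpha\in\Gamma$ be threaded. The total measures of $Q$ on $\alpha$ are exactly those $F_A$ which are ultrafilters on $\mathcal P(\alpha)\cap Q$. There is at least one.
\end{corollary}
\begin{proof}
If $F_A$ is an ultrafilter, then $A$ is positive, so it lies in a total measure $U$ of $Q$ on $\alpha$. As $U$ is good, $F_A\subseteq U$, and hence $F_A=U$. Conversely, given $U$, take $A$ as in Lemma \ref{isolate}. Again $F_A\subseteq U$. If $X\in U$, then $A\setminus X$ lies in no total measure on $\alpha$, so $X\in F_A$ by Proposition \ref{positive}. Finally, $\alpha$ is itself positive at $\alpha$, so there is a total measure on $\alpha$.
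\end{proof}

\subsection{The iterate contains $L[I]$}

\begin{theorem}\label{upper}
Suppose that $\Ocb$ exists, and let $I$ be $\NS$ or a regular ideal system. Then $L[I]\subseteq W_I$. In particular, every real of $L[I]$ belongs to $\Ocb$, and $\Ocb\notin L[I]$.
\end{theorem}
\begin{proof}
Write $W=W_I$. Let $\alpha$ be an infinite regular cardinal of $W$, and let $X\in W$ be a subset of $\alpha$. Then
\begin{equation}\label{star}
X\text{ is positive at }\alpha\iff X\text{ belongs to a total measure of }W\text{ on }\alpha.
\end{equation}
For $\alpha\in\Gamma$, this follows from Lemma \ref{cbthread} and Proposition \ref{positive}. For $\alpha\notin\Gamma$ both sides fail, as $W$ has no bad measures.

Now let $\alpha$ be a limit ordinal which is singular in $W$. If $I$ is regular, nothing is positive at $\alpha$. If $I=\NS$, let $\bar\alpha$ be the cofinality of $\alpha$ in $W$, and let $e:\bar\alpha\to\alpha$ be any increasing, continuous and cofinal map in $W$. Then $X$ is stationary in $\alpha$ if and only if $e^{-1}[X]$ is stationary in $\bar\alpha$, and \eqref{star} decides this.

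So the restriction to $W$ of the predicate defining $L[I]$ is definable over $W$ from its measure sequence. It follows that $L[I]\subseteq W$. By Lemma \ref{normal}, $W$ has the same reals as $\Ocb$. The $\Sigma_1$ theory of $\Ocb$ is not among them, so $\Ocb\notin W$.
\end{proof}

\subsection{Greatly Mahlo stages}

The next lemma shows that a greatly $I$-Mahlo cardinal exhausts the supply of bad measures.

\begin{lemma}\label{mahlo}
Let $\kappa>\eta$ be greatly $I$-Mahlo.
\begin{enumerate}
\item If $P$ is small, then the iteration stops before stage $\kappa$.
\item If $P=\Ocb$, then $U_\kappa$ is the top measure of $M_\kappa$, and its critical point is $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $M_\kappa$ is defined. By Lemma \ref{regthread}, $\kappa$ is threaded at stage $\kappa$. So $C=\{\xi\in C_\kappa:\kappa_\xi=\xi\}$ is club in $\kappa$. For $\xi\in C$, let $t(\xi)=\pi_{\xi,\kappa}(U_\xi)$. In this proof, ``positive'' on its own means positive at $\kappa$.

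\begin{claim}
The set $Z=\{\xi\in C:U_\xi\text{ is good}\}$ is positive.
\end{claim}
\begin{proof}
Suppose that $Z\in I_\kappa$. For limit $\xi\in C$, the measure $U_\xi$ is the image of a measure of some $M_j$ with $j<\xi$, and $|M_j|<\kappa$. The ideal $I_\kappa$ is normal, and hence $\kappa$-complete. So each positive $X\subseteq\kappa$ has a positive subset on which $t$ is defined and constant. Let $u(X)$ be the least measure that occurs as such a constant value. Observe that if $X$ and $X'$ are positive and $X\setminus X'\in I_\kappa$, then $u(X)\geq u(X')$.

Let the filter $F$ witness that $\kappa$ is greatly $I$-Mahlo. We show that
\begin{equation}\label{increase}
u(X)<u(d(X)\cap\kappa)\qquad\text{for all }X\in F.
\end{equation}
Put $U=u(d(X)\cap\kappa)$ and $Y=\{\zeta\in X\cap C:t(\zeta)<U\}$. Let $T$ be the set of limit points $\xi<\kappa$ of $C$ such that $\xi\in d(X)\setminus Z$ and $t(\xi)=U$. Then $T$ is positive.

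Fix $\xi\in T$. Then $\xi\in\Gamma$, and $\xi$ is threaded at stage $\xi$, with $C\cap\xi\subseteq C_\xi$. Moreover $U_\xi$ is a bad measure on $\xi$. By Lemma \ref{key}(2), applied at $\xi$,
$$\{\zeta\in C\cap\xi:t(\zeta)\geq U\}=\{\zeta\in C\cap\xi:\pi_{\zeta,\xi}(U_\zeta)\geq U_\xi\}\in I_\xi.$$
Since $X$ is positive at $\xi$ and $C\cap\xi$ is club in $\xi$, it follows that $Y$ is positive at $\xi$. Thus $T\subseteq d(Y)$, and so $\kappa\in d(d(Y))\subseteq d(Y)$. Hence $u(X)\leq u(Y)<U$, which proves \eqref{increase}.

The model $M_\kappa$ has cardinality $\kappa$, so $u$ takes at most $\kappa$ values on $F$. Choose one member of $F$ for each value, and let $X^*\in F$ be their diagonal intersection. Then $u(X^*)$ is the largest value of $u$ on $F$. This contradicts \eqref{increase}.
\end{proof}

If $P$ is small then $Z$ is empty, so $M_\kappa$ cannot be defined. This proves (1).

Let $P=\Ocb$. For $\xi\in Z$, the measure $U_\xi$ is a top measure, so $t(\xi)$ is the top measure of $M_\kappa$. Its critical point is therefore $\kappa$. As $Z$ is positive, Lemma \ref{key}(2) shows that $M_\kappa$ has no bad measure on $\kappa$. The critical point of $U_\kappa$ is at least $\kappa$, and hence is exactly $\kappa$. So $U_\kappa$ is not bad, and it must be the top measure.
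\end{proof}

\section{Finding Mice}

For the reverse inclusion, we have to find all the levels of $W_I$ in $L[I]$. Corollary \ref{atoms} accounts for the total measures. To capture the levels which carry partial measures, we shall apply the $I$-iteration to those levels in turn.

\subsection{Rebuilding an outcome}

\begin{lemma}\label{rebuild}
Let $P$, $\eta$ and $Q$ be as in the preceding sections, and let $N$ be an $I$-closed inner model with $P|\eta\in N$ and $P\notin N$. Assume that every $\alpha\in\Gamma$ above $\eta$ which is a regular cardinal of $Q$ is threaded. Let $\delta>\eta$ be a limit cardinal of $Q$, or the height of $Q$ if $Q$ is a set. Then at least one of the following holds.
\begin{enumerate}
\item $Q|\delta\in N$.
\item There are a cut $c<\delta$ of $Q$ and a proper initial segment $R$ of $Q$, such that $R$ is a collapsing mouse over $Q|c$, with $Q|c\in N$ and $R\notin N$.
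\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (2) fails. Let $c\in[\eta,\delta)$ be a cut of $Q$ with $Q|c\in N$. We describe a uniform procedure in $N$ which passes from $Q|c$ to a longer initial segment of $Q$. Let $\mu=(c^+)^Q$, or let $\mu$ be the height of $Q$ if $Q$ has no cardinal above $c$.

\begin{claim}
The collapsing mice over $Q|c$ which belong to $N$ are exactly those which are proper initial segments of $Q$.
\end{claim}
\begin{proof}
One inclusion holds because (2) fails. For the other, let $R\in N$ be a collapsing mouse over $Q|c$. Let $\theta$ be least with $\kappa_\theta\geq c$, or the last stage if there is no such $\theta$.

We check that $M_\theta|c=Q|c$ and that $c$ is a cut of $M_\theta$. This is clear if $M_\theta=Q$. Otherwise the two models agree below $\lambda_\theta$, and $\lambda_\theta>c$. Since $(\kappa_\theta^+)^{M_\theta}<\lambda_\theta$, (F1) shows that any measure of $M_\theta$ with index at least $\lambda_\theta$ has critical point at least $\kappa_\theta\geq c$.

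By (F2), $M_\theta$ is $c$-sound. Its core $P$ is not in $N$, so $M_\theta\notin N$, and hence $M_\theta$ is not an initial segment of $R$. By (F3), $R$ is a proper initial segment of $M_\theta$. If $M_\theta\neq Q$, note that $R$ has size at most $c$ in $M_\theta$, so its height is below $\lambda_\theta$. In either case $R$ is a proper initial segment of $Q$.
\end{proof}

By (F4), $N$ can recognise these mice. Extending each of them by one step of the $J$-hierarchy and taking the union gives $Q\|\mu$. Thus $N$ computes $Q\|\mu$ from $Q|c$.

By Lemma \ref{normal}, Corollary \ref{atoms} and our assumption, $Q$ has a total measure on $c$ if and only if $c>\eta$, $c\in\Gamma$ and $c$ is regular in $Q\|\mu$. So $N$ can tell which of the next two cases applies.

\emph{Case 1: $Q$ has no total measure on $c$.} Put $c'=\mu$. Suppose first that $\mu$ is a cardinal of $Q$. Then $Q|\mu=Q\|\mu$. By (F1), a measure with index above $\mu$ and critical point $\kappa<\mu$ would be total, with $(\kappa^+)^Q=\mu$. As $c$ is a cut, this would force $\kappa=c$. Hence $\mu$ is a cut.

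Suppose instead that $\mu$ is the height of $Q$. If $Q$ had a top measure, its critical point would be at least $c$, and so $Q$ would have a cardinal above $c$. Hence $Q=Q\|\mu$. Either way, $N$ has computed $Q|c'$.

\emph{Case 2: $Q$ has a total measure on $c$.} By Corollary \ref{atoms} and $I$-closure, $N$ computes the set of all these measures from $Q\|\mu$. By (F1), it computes from each of them the level of $Q$ at which it is the top measure. Let $c'$ be the supremum of the heights of these levels.

If the supremum is attained, then $N$ has computed $Q|c'$. If not, it has computed $Q\|c'$, whose largest cardinal is $\mu$. A measure with index $c'$ would then be a total measure on $c$. So there is none, and $Q|c'=Q\|c'$.

Moreover $c'$ is a cut. Indeed, a measure indexed above $c'$ has critical point at least $c$, and its critical point is not $c$, by the choice of $c'$. Nor can it lie in $(c,c')$, because the only cardinal of $Q\|c'$ in that interval is the successor cardinal $\mu$.

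This completes the description of the procedure. Working in $N$, apply it repeatedly, starting from $Q|\eta=P|\eta$ and taking unions at limit steps. Inductively each step gives $Q|c$, where $c$ is a cut of $Q$. To see this at a limit step, note that $c$ is then a limit of cardinals of $Q$. By (F1), $Q|c$ is passive and $c$ is a cut. Since the procedure is definable in $N$ from its predicate, the sequence constructed so far, and hence its union, belongs to $N$.

The heights increase strictly and continuously, and $c<\delta$ implies $c'\leq\delta$. So the construction reaches $Q|\delta$.
\end{proof}

\begin{proposition}\label{closure}
Let $I$ be a regular ideal system, let $\kappa$ be greatly $I$-Mahlo, and let $N$ be $I$-closed. Suppose that $P$ is a small collapsing mouse over $P|\eta$, where $\eta<\kappa$ and $P|\eta\in N$. Then $P\in N$.
\end{proposition}
\begin{proof}
Suppose that $(P,\eta)$ is a counterexample, and let $Q$ be the outcome of the $I$-iteration of $P$ above $\eta$. By Lemma \ref{mahlo}, the iteration stops before stage $\kappa$, so $|Q|<\kappa$. Since $P$ is the core of $Q$, we have $Q\notin N$.

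By Lemma \ref{regthread}, each $\alpha\in\Gamma$ between $\eta$ and the height of $Q$ is threaded. So we may apply Lemma \ref{rebuild}, with $\delta$ the height of $Q$. Its first alternative fails. The second provides another counterexample $(R,c)$, in which $R$ is a proper initial segment of an iterate of $P$. Repeating this $\omega$ times contradicts (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
If $L[\NS]$ contained a repeating mouse, it would contain $\Ocb$ by Proposition \ref{basic}. This contradicts Theorem \ref{upper}, and (1) follows. By Proposition \ref{cof}, $L[\NS]$ is $(\NS\res\Reg)$-closed. So (2) is the case $\eta=\omega$ of Proposition \ref{closure}.
\end{proof}

\subsection{The iterate is $L[I]$}

\begin{theorem}\label{general}
Suppose that $\Ocb$ exists, and let $\tau$ be the critical point of its top measure. Let $I$ be $\NS$ or a regular ideal system.
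\begin{enumerate}
\item If $\kappa$ is greatly $I$-Mahlo, then $W_I|\kappa\in L[I]$.
\item If there is a proper class of greatly $I$-Mahlo cardinals, then $L[I]$ is the universe of $W_I$. In that case $\Ocb|\tau$ embeds elementarily into $W_I$, and the greatly $I$-Mahlo cardinals are indiscernibles for $W_I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $N=L[I]$ and $W=W_I$.

(1) We have $\Ocb\notin N$ by Theorem \ref{upper}. By Lemmas \ref{regthread} and \ref{cbthread}, we may apply Lemma \ref{rebuild} with $P=\Ocb$, $\eta=\omega$ and $\delta=\kappa$. Now let $I'=I\res\Reg$. The model $N$ is $I'$-closed: this is trivial if $I$ is regular, and follows from Proposition \ref{cof} if $I=\NS$. Also $\kappa$ is greatly $I'$-Mahlo, and $W$ is small. So Proposition \ref{closure}, applied to $I'$, excludes the second alternative of Lemma \ref{rebuild}. Hence $W|\kappa\in N$.

(2) Part (1) and Theorem \ref{upper} show that $N$ is the universe of $W$. Let $\kappa<\kappa'$ be greatly $I$-Mahlo. By Lemma \ref{mahlo}, $\pi_{0,\kappa}$ sends $\Ocb|\tau$ to $M_\kappa|\kappa=W|\kappa$. Likewise $\pi_{\kappa,\kappa'}$ sends $W|\kappa$ to $W|\kappa'$, and it fixes each element of $W|\kappa$. So these structures form an elementary chain with union $W$, and $\Ocb|\tau$ embeds elementarily into $W$.

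For indiscernibility, let $U$ be the top measure of $\Ocb$. Given a formula $\varphi$ with $n$ free variables, let $X_\varphi$ be the set of increasing $n$-tuples of ordinals which satisfy it in $\Ocb|\tau$. Let $\nu_1<\cdots<\nu_n<\kappa$ be greatly $I$-Mahlo. At each stage $\nu_m$ we apply the image of $U$, with critical point $\nu_m$. The usual induction on $n$, using amenability and $\Sigma_1$-elementarity, gives
$$(\nu_1,\ldots,\nu_n)\in\pi_{0,\kappa}(X_\varphi)\iff X_\varphi\in U^n.$$
The left side says that $W\vDash\varphi(\nu_1,\ldots,\nu_n)$, and the right side does not depend on the $\nu_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=W_{\NS}$. The main assertion and (3) follow from Theorem \ref{general} and Lemma \ref{mahlo}.

(1) Every weasel satisfies $\GCH$. The reals of $W$ are those of $\Ocb$, and its theory is that of $\Ocb|\tau$. By (F4), a set generic extension has the same $\Ocb$. Forcing of size less than $\kappa$ also keeps a greatly Mahlo cardinal $\kappa$ greatly Mahlo. Indeed, the witnessing filter generates a normal filter, and the forcing preserves stationary subsets of regular cardinals above its size. So the same description of $L[\NS]$ holds in the extension.

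(2) We use the known fact that every normal measure in a weasel is on its sequence; see \cite{Schl}, and \cite{Mi74} for the original version. The first assertion is then \eqref{star}.

For the second, we show by induction on $n$ that, for every regular $\alpha>\omega$ of $W$,
$$o^W(\alpha)>n\iff\cf(\alpha)>\aleph_n.$$
The case $n=0$ is \eqref{star} with $X=\alpha$. For the inductive step we may assume that $\cf(\alpha)>\omega$. Let $Y=\{\xi<\alpha:o^W(\xi)>n\}$. Then $o^W(\alpha)>n+1$ if and only if $Y$ belongs to a normal measure of $W$ on $\alpha$, that is, if and only if $Y$ is stationary. By Lemma \ref{cbthread}, $\alpha$ contains a club of critical points, and these are regular in $W$. On this club, $Y$ consists of the points of cofinality above $\aleph_n$. So $Y$ is stationary if and only if $\cf(\alpha)>\aleph_{n+1}$.
\end{proof}

\subsection{Generalised stationary sets}

The stationary tower \cite{Larson} uses a broader notion. A nonempty set $S$ is stationary in this sense if, for every $f:[\bigcup S]^{<\omega}\to\bigcup S$, some member of $S$ is closed under $f$. Let $\NS^*$ be the class of sets which are not stationary in this sense.

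\begin{proposition}\label{tower}
Suppose that $\Ocb$ exists, and let $I=\NS\res\Reg$. Then
$$L[I]\subseteq L[\NS^*]\subseteq W_I.$$
If there is a proper class of greatly Mahlo cardinals, these three models coincide. They are then elementarily equivalent to $L[\NS]$, and their measurable cardinals are exactly the members of $\Reg$.
\end{proposition}
\begin{proof}
Let $X$ be an unbounded subset of a limit ordinal $\alpha$. Then $X\notin\NS^*$ if and only if $\alpha\in\Reg$ and $X$ is stationary in $\alpha$. This gives the first inclusion. For the second, write $W=W_I$.

\begin{claim}
Let $\lambda$ be an infinite cardinal of $W$. Let $\vartheta$ be large, and suppose that $W|\lambda\in H\prec V_\vartheta$. If $\sigma=H\cap\lambda$ belongs to $W$, then $\sigma$ is an ordinal.
\end{claim}
\begin{proof}
Suppose not. Let $\xi$ be the least ordinal outside $\sigma$, and let $\alpha=\min(\sigma\setminus\xi)$. Then $\alpha\in H$ and $H\cap\alpha=\xi<\alpha$, so $\alpha\in\Reg$. Let $\mu=(\alpha^+)^W\leq\lambda$, and note that $\mu\in H$.

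A successor cardinal of $W$ is not threaded, so $\cf(\mu)=\omega$ by Lemma \ref{cbthread}. Hence $\sigma\cap\mu$ is cofinal in $\mu$. As it belongs to $W$, it has order type $\mu$. On the other hand, for each nonzero $\beta\in\sigma\cap\mu$ there is a surjection from $\alpha$ onto $\beta$ in $H$, so $|\sigma\cap\beta|\leq|\xi|<\alpha$. Thus $\sigma\cap\mu$ has order type at most $\alpha$, a contradiction.
\end{proof}

Let $S\in W$. If $\bigcup S$ is finite, then membership of $S$ in $\NS^*$ is absolute. Otherwise, take a bijection $b:\lambda\to\bigcup S$ in $W$, where $\lambda$ is a cardinal of $W$. The sets $H\cap\lambda$, for $H$ as in the claim, include all subsets of $\lambda$ closed under a suitable function. So $S\notin\NS^*$ if and only if either $\bigcup S\in S$, or $\lambda\in\Reg$ and $\{\xi<\lambda:b[\xi]\in S\}$ is stationary in $\lambda$. By \eqref{star}, this condition is definable over $W$. Hence $L[\NS^*]\subseteq W$.

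The remaining assertions follow from Theorem \ref{general} and \eqref{star}, since the normal measures of $W$ are on its sequence.
\end{proof}

\section{Open Questions}

The upper bound in Theorem \ref{upper} needs no Mahlo cardinals. We used them to make the iterations of small mice stop, and to drive the top measure of $\Ocb$ through the ordinals. Without them, one expects a smaller mouse to take over, perhaps after finitely many truncations.

\begin{question}
Suppose only that $\Ocb$ exists. Must $L[\NS]$ be the universe of a weasel? Is this true of $L[I]$ for every regular ideal system $I$?
\end{question}

We have shown that $\Ocb$ is the exact mouse for $L[\NS]$. We have not shown that its existence is necessary for the invariance in Theorem \ref{main}.

\begin{question}
Suppose that there is a proper class of greatly Mahlo cardinals, and that set forcing cannot change the theory of $L[\NS]$. Must $\Ocb$ exist?
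\end{question}

Our recovery of measures breaks down at a weak repeat point, because no single set distinguishes such a measure from its predecessors. Canonical functions offer a way to name the position of a measure on its sequence, and also to name further generators of an extender. For $\kappa\in\Reg$ and $\beta<\kappa^+$, let $h_\beta:\kappa\to\kappa$ be the $\beta$-th canonical function.

\begin{question}
Consider the predicate which holds of $(\kappa,\beta_1,\ldots,\beta_n,X)$ when
$$\{\xi<\kappa:(h_{\beta_1}(\xi),\ldots,h_{\beta_n}(\xi))\in X\}$$
is stationary. Under large cardinals, is the model constructed from it an iterate of a mouse? Does it contain an inner model with a strong cardinal?
\end{question}

\end{document}
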